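\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Log Sobolev constants on step-two groups]{Logarithmic Sobolev constants on step-two Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

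\begin{abstract}
We estimate the optimal logarithmic Sobolev constant of the hypoelliptic heat kernel measure on an arbitrary Carnot group of step two. If the second layer has dimension $m$, the constant is at most $Cm^5$, whatever the horizontal dimension and the metric. It can exceed $2m/5$, so no single constant serves all step-two groups. For each fixed $m$, its excess over the Gaussian value $2$ is comparable to an explicit algebraic invariant $\kappa$. This gives the exact order of the excess on non-isotropic Heisenberg groups and a universal constant on $H$-type groups. As an application we prove the inequality on all infinite-dimensional Heisenberg-like groups with a finite-dimensional second layer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

L.~Gross showed in \cite{Gross} that the standard Gaussian measure satisfies a logarithmic Sobolev inequality with constant $2$ in every dimension. This uniformity is what makes the inequality useful on infinite-dimensional spaces. For heat kernel measures on Riemannian manifolds it follows from a lower Ricci bound, which Carnot groups do not have. Nevertheless, M.~Gordina and L.~Luo proved in \cite{GL} that the constant of the three-dimensional Heisenberg group works for every non-isotropic Heisenberg group. In those groups the second layer is a line. Here we consider all groups of step two.

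\begin{definition}\label{d.group}
Let $J_1,\dots,J_m$ be linearly independent skew-symmetric $n\times n$ matrices, $m\geqslant1$, and put $\omega(x,x')=(\langle J_ax,x'\rangle)_{a=1}^m$. The \emph{step-two Carnot group} $G_\omega$ is $\R^n\times\R^m$ with the product
\[
(x,z)(x',z')=\Big(x+x',\,z+z'+\tfrac12\omega(x,x')\Big).
\]
The first layer $\R^n$ carries its Euclidean inner product. A linear change of the variable $z$ does not affect the sub-Riemannian structure, so we always assume that $\tr(J_a^TJ_b)=2\delta_{ab}$. We then set
\[
S=\sum_{a=1}^mJ_a^TJ_a,\qquad \kappa=\|S\|,
\]
where $\|\cdot\|$ is the operator norm.
\end{definition}

The number $\kappa$ does not depend on the choice of the normalized basis, and $2m/n\leqslant\kappa\leqslant m$. Up to normalization it is a ratio of two parameters in the curvature-dimension inequality of \cite{BG}. On the Heisenberg group $\mathbb H^d_\omega$ with parameters $0<\alpha_1\leqslant\dots\leqslant\alpha_d$ we have $\kappa=\alpha_d^2/\sum_i\alpha_i^2$. On $H$-type groups $\kappa=2m/n$, and on the free step-two group $\kappa=n-1$. If $n=m+1$ and $J_a=e_ae_n^T-e_ne_a^T$, then $\kappa=m$.

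We write $\CLS$ and $\CP$ for the optimal logarithmic Sobolev and Poincar\'e constants of the heat kernel measure at time $1$. Their Gaussian values are $2$ and $1$.

Let us recall what is known. B.~Driver and T.~Melcher \cite{DM,Melcher} proved $L^p$ gradient estimates for $p>1$, which give $\CP<\infty$. H.-Q.~Li \cite{Li} obtained the case $p=1$, and with it $\CLS<\infty$, on the three-dimensional Heisenberg group; see also \cite{BBBC,HZ}. It is noted in \cite{BCH} that $\CLS>2$ there and that the value is unknown. Li's inequality was extended to $H$-type groups in \cite{Eldredge,HuLi} and to the free step-two group on three generators in \cite{MZ}, with constants depending on the group. Very recently F.~Baudoin and G.~Yang \cite[Theorem E]{BY} proved it on every Carnot group, with a constant depending only on the homogeneous dimension. In our setting this gives $\CLS\leqslant C(n+2m)$ for some function $C(\cdot)$.

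The bounds known to us that do not depend on $n$ come from tensorization and projection \cite{GL,GL2,Zhang,BGS}. They apply to quotients of products of fixed groups, and so they require a simultaneous block decomposition of the matrices $J_a$. For $m=1$ the spectral theorem provides one, but for general $J_1,\dots,J_m$ there is none.

Our results need no such structure. Throughout the paper $C$ and $c$ are positive \emph{universal} constants which may change from line to line. The main result, Theorem~\ref{t.main}, is that on every step-two Carnot group
\begin{equation}\label{e.main}
2+\tfrac25\kappa\;\leqslant\;\CLS\;\leqslant\;2+Cm^4\log(2m)\,\kappa .
\end{equation}
Thus $\CLS-2$ has exactly the order of $\kappa$ for each fixed $m$. In Theorem~\ref{t.LSI} we also prove
\begin{align}
\CLS&\leqslant C\big(1+m^3\kappa(1+\kappa)\big)\leqslant Cm^5,\label{e.large}\\
\CLS&\leqslant 2+C\kappa\log(2m/\kappa)\qquad\text{if }\kappa\log(2m)\leqslant c.\label{e.small}
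\end{align}
For the groups of \cite{GL} we get $\CLS-2\asymp\alpha_d^2/\sum_i\alpha_i^2$, with universal constants on both sides. All $H$-type groups share one constant, and their optimal constants tend to $2$ as $n\to\infty$. On the other hand, the lower bound shows that the theorem of \cite{GL} does not extend to the class of all step-two groups, and that the constant in \cite{BY} cannot be made universal.

One would like to remove $m$ from the upper bound altogether. For the Poincar\'e inequality we do so:
\[
1+\kappa/5\leqslant\CP\leqslant1+C\kappa(1+\kappa)^2 .
\]
For $\CLS$ we have not succeeded. We do not know whether $\CLS$ is bounded by a function of $\kappa$ alone, and we locate the worst growth in $m$ only between $m$ and $m^5$.

The paper is organized as follows. Section~\ref{s.prelim} introduces the heat process tilted by a density. Section~\ref{s.Poincare} treats the Poincar\'e inequality and the lower bound. In Section~\ref{s.LSI} we find independent logistic noise in the vertical coordinate of the Brownian motion. It bounds the speed at which the drift of the tilted process rotates, and following this rotation proves \eqref{e.large} and \eqref{e.small}. Section~\ref{s.second} uses the same noise in a second way and completes the proof of \eqref{e.main}. Section~\ref{s.infinite} contains the infinite-dimensional application, and the appendix contains a lemma from linear algebra.

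\section{Preliminaries}\label{s.prelim}

\subsection{Step-two groups as sub-Riemannian manifolds}

For $\zeta\in\R^m$ let $J_\zeta=\sum_a\zeta_aJ_a$, so that $\zeta\cdot\omega(u,w)=\langle J_\zeta u,w\rangle$. The normalization and the Cauchy--Schwarz inequality give
\begin{equation}\label{e.algebra}
\begin{gathered}
\|J_\zeta\|_{\HS}^2=2|\zeta|^2,\qquad \Big|\sum_aJ_aw_a\Big|^2\leqslant\kappa\sum_a|w_a|^2,\\
\|J_\zeta\|^2\leqslant\kappa|\zeta|^2,\qquad|\omega(u,w)|^2\leqslant\kappa|u|^2|w|^2 .
\end{gathered}
\end{equation}
Let $Z=(Z_1,\dots,Z_m)$, where $Z_a=\partial/\partial z_a$. The left-invariant horizontal vector fields are $X_u=\partial_u+\frac12\omega(x,u)\cdot Z$, $u\in\R^n$. Writing $X_i=X_{e_i}$, we define
\[
\nabla f=(X_if)_{i=1}^n=\partial_xf+\tfrac12J_{Zf}\,x,\qquad \hat\nabla f=\nabla f-J_{Zf}\,x .
\]
The components of $\hat\nabla$ are right-invariant, so they commute with every $X_u$. Since $[X_u,X_w]=\omega(u,w)\cdot Z$, we have
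\begin{equation}\label{e.curl}
\zeta\cdot Z=\sum_{i,j}\langle J_\zeta e_i,e_j\rangle X_iX_j .
\end{equation}
The identity is denoted by $e$, and the dilations by $\delta_r(x,z)=(rx,r^2z)$.

\subsection{Sub-Laplacian and heat kernel measure}

Let $B$ be a standard Brownian motion in $\R^n$ with filtration $(\mathcal F_t)$. The process
\[
g_t=\Big(B_t,\tfrac12\int_0^t\omega(B_s,dB_s)\Big)
\]
has generator $\frac12\Delta=\frac12\sum_iX_i^2$ and semigroup $P_tf(g)=\E f(gg_t)$. Its law $\mu_t$ is the \emph{heat kernel measure}. We write $\mu=\mu_1$, and $p$ for the density of $\mu$. It is a positive Schwartz function. It is even in $x$, and by time reversal of $B$ it is even in $z$. In particular $p(g^{-1})=p(g)$.

Let $\mathcal C$ be the space of smooth functions that are constant outside a compact set, and let $\mathcal C_+$ consist of the strictly positive ones. For $f\in\mathcal C$ the group law gives
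\begin{equation}\label{e.gradP}
\nabla P_tf(g)=\E\big[\nabla f(gg_t)-J_{Zf(gg_t)}B_t\big].
\end{equation}
By iteration, each left-invariant derivative of $P_tf$ is bounded on $[0,1]\times G_\omega$.

\begin{definition}
Let $\Ent_\mu\phi=\int\phi\log\phi\,d\mu-\int\phi\,d\mu\,\log\int\phi\,d\mu$. The constants $\CLS$ and $\CP$ are the smallest numbers such that
\[
\Ent_{\mu_t}f^2\leqslant\CLS\,t\int|\nabla f|^2d\mu_t,\qquad \Var_{\mu_t}f\leqslant\CP\,t\int|\nabla f|^2d\mu_t
\]
for all $f\in C_c^\infty(G_\omega)$ and $t>0$.
\end{definition}

By dilation it is enough to consider $t=1$. Using cut-off functions, both inequalities extend to smooth $f$ such that $f$ and $\nabla f$ grow polynomially. Linearization gives $2\CP\leqslant\CLS$.

\subsection{The tilted heat process}

We use F\"ollmer's description of entropy by a drift \cite{Follmer}, which was applied to functional inequalities by J.~Lehec \cite{Lehec}. Fix $\rho\in\mathcal C_+$, and let $\Q$ be the probability measure with density $\rho(g_1)/P_1\rho(e)$. For $0\leqslant s\leqslant1$ put
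\[
F_s=\log P_{1-s}\rho,\qquad v_s=\nabla F_s(g_s),\qquad\lambda_s=ZF_s(g_s),\qquad Y^a_s=\nabla Z_aF_s(g_s).
\]
These processes are bounded. By Girsanov's theorem, $W_s=B_s-\int_0^sv_r\,dr$ is a $\Q$-Brownian motion. Define
\[
I_s=\EQ\big[|v_1|^2\,\big|\,\mathcal F_s\big]=\frac{P_{1-s}(|\nabla\rho|^2/\rho)}{P_{1-s}\rho}(g_s),\qquad
H_s=\frac12\EQ\Big[\int_s^1|v_r|^2dr\,\Big|\,\mathcal F_s\Big].
\]
It\^o's formula for $F_s(g_s)$ gives $H_0=\Ent_\mu\rho\big/\!\int\rho\,d\mu$. Consequently the gradient estimate
\begin{equation}\label{e.G}
\frac{|\nabla P_t\rho|^2}{P_t\rho}\leqslant K\,P_t\Big(\frac{|\nabla\rho|^2}{\rho}\Big),\qquad\rho\in\mathcal C_+,\ t>0,
\end{equation}
implies $H_0\leqslant KI_0/2$. Taking $\rho=f^2+\varepsilon$, we see that \eqref{e.G} implies $\CLS\leqslant2K$.

\begin{remark}\label{r.restart}
Let $t=1-s>0$. Then $\sqrt t\,v_s$, $t\lambda_s$, $tI_s$ and $H_s$ are the values of $v_0,\lambda_0,I_0,H_0$ for the function $h\mapsto\rho(g_s\,\delta_{\sqrt t}h)$. So an inequality proved at time $0$ for all $\rho$ can be used at time $s$ after this rescaling.
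\end{remark}

\begin{lemma}\label{l.SDE}
There is a bounded matrix process $T$ with $T-T^T=J_\lambda$ such that
\begin{equation}\label{e.SDE}
d\lambda^a=\langle Y^a,dW\rangle,\qquad dv=T\,dW+J_\lambda v\,ds+\sum_aJ_aY^a\,ds .
\end{equation}
The functions $\Phi(s)=\EQ|v_s|^2$ and $\Psi(s)=\EQ|\lambda_s|^2$ satisfy
\begin{equation}\label{e.ODE}
\Psi'=\EQ\sum_a|Y^a|^2,\qquad\Phi'\geqslant\tfrac12\Psi-2\sqrt{\kappa\Phi\Psi'} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_sF+\frac12\Delta F+\frac12|\nabla F|^2=0$. Applying $Z$ and $\hat\nabla$, which commute with the $X_i$, shows that $\lambda_s$ and $\hat\nabla F_s(g_s)$ are $\Q$-martingales. It\^o's product rule for $v_s=\hat\nabla F_s(g_s)+J_{\lambda_s}B_s$ gives the drift in \eqref{e.SDE}. The martingale part has $T_{ij}=X_jX_iF_s(g_s)$, whence $T-T^T=J_\lambda$ and $\|T\|_{\HS}^2\geqslant\frac12|\lambda|^2$. Now \eqref{e.ODE} follows from $\langle v,J_\lambda v\rangle=0$ and \eqref{e.algebra}.
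\end{proof}

From now on we write
\[
R=1+4\kappa,\qquad q=-\nabla\log p,\qquad\hat q=-\hat\nabla\log p,\qquad q^Z=-Z\log p .
\]
Integration by parts and \eqref{e.curl} give
\begin{equation}\label{e.parts}
\int\zeta\cdot Zf\,d\mu=\int\langle J_\zeta q,\nabla f\rangle\,d\mu,\qquad f\in\mathcal C .
\end{equation}
Part (a) of the next lemma is the reverse logarithmic Sobolev inequality of F.~Baudoin and M.~Bonnefont \cite{BB}. We include the short proof to fix the constants.

\begin{lemma}\label{l.scores}
\begin{enumerate}
\item[(a)] $|v_0|^2+\frac14|\lambda_0|^2\leqslant2RH_0$.
\item[(b)] Let $\xi$ be one of $\langle u,q\rangle$, $\langle u,\hat q\rangle$, $\frac12\zeta\cdot q^Z$, where $|u|=|\zeta|=1$. Then $\int\xi\,d\mu=0$, $\int\xi^2d\mu\leqslant R$, and for every bounded $\phi\geqslant0$
\[
\int\xi^2\phi\,d\mu\leqslant4R\Big(\Ent_\mu\phi+\int\phi\,d\mu\Big).
\]
\item[(c)] $|\lambda_0|^2\leqslant8RI_0(1+H_0)$.
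\end{enumerate}
\end{lemma}

\begin{proof}
With $t=1-s$, \eqref{e.ODE} gives
\[
\frac{d}{ds}\big(t\Phi+\tfrac14t^2\Psi\big)\geqslant-\Phi-2t\sqrt{\kappa\Phi\Psi'}+\tfrac14t^2\Psi'\geqslant-R\Phi .
\]
Integrating over $[0,1]$ proves (a).

Suppose $\int\rho\,d\mu=1$. Then $v_0=\int\hat q\rho\,d\mu$ and $\lambda_0=\int q^Z\rho\,d\mu$. For the last two choices of $\xi$, (a) therefore gives $|\int\xi\rho\,d\mu|\leqslant(2R\Ent_\mu\rho)^{1/2}$. Since $\xi\in L^1(\mu)$, this extends to all bounded densities $\rho$. The variational formula for entropy then yields $\int e^{\beta\xi}d\mu\leqslant e^{R\beta^2/2}$ for all real $\beta$. The same holds for the first choice of $\xi$, because $q(g)=-\hat q(g^{-1})$. This gives the mean and variance bounds, and averaging over a Gaussian $\beta$ gives $\int e^{\xi^2/4R}d\mu\leqslant\sqrt2$. The entropy inequality completes the proof of (b).

By \eqref{e.parts}, $\zeta\cdot\lambda_0=\EQ\langle J_\zeta q(g_1),v_1\rangle$. By (b), $\EQ|J_\zeta q(g_1)|^2\leqslant4R\|J_\zeta\|^2_{\HS}(1+H_0)$. Now (c) follows from the Cauchy--Schwarz inequality.
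\end{proof}

\section{Poincar\'e inequalities on $G_\omega$}\label{s.Poincare}

The upper bound below follows the method of \cite{DM}: vertical derivatives are written as commutators and integrated by parts. We do this against an independent half of the path, which keeps $n$ and $m$ out of the estimate.

\begin{theorem}\label{t.Poincare}
Let $K_2=1+60\kappa(1+\kappa)R$. Then $|\nabla P_tf|^2\leqslant K_2P_t|\nabla f|^2$ for all $f\in\mathcal C$ and $t>0$, and
\[
1+\kappa/5\leqslant\CP\leqslant K_2 .
\]
In particular $\CLS\geqslant2+2\kappa/5$.
\end{theorem}

\begin{proof}
Fix a unit vector $u\in\R^n$ and put $A_i=\sum_a(J_a^Te_i)(J_a^Tu)^T$. Then
\begin{equation}\label{e.Ai}
\langle J_{\omega(x,u)}w,e_i\rangle=\langle A_ix,w\rangle,\quad\tr A_i=\langle Su,e_i\rangle,\quad\sum_i\|A_i\|_{\HS}^2=2\langle Su,u\rangle .
\end{equation}
For a standard Gaussian vector $x$ we shall use that $\E\langle Ax,x\rangle^2\leqslant(\tr A)^2+2\|A\|_{\HS}^2$.

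\emph{Lower bound.} Choose $u$ with $Su=\kappa u$ and let $h(x,z)=z\cdot\omega(x,u)$. Then
\[
\nabla h=J_z^Tu+\tfrac12J_{\omega(x,u)}x .
\]
Under $\mu$, the variable $x$ is standard Gaussian, $z$ is symmetric given $x$, and $\E z_az_b=\frac14\delta_{ab}$ by It\^o's isometry. Hence \eqref{e.Ai} gives
\[
\int\langle u,\nabla h\rangle\,d\mu=\frac\kappa2,\qquad\int|\nabla h|^2d\mu\leqslant\frac\kappa4+\frac{\kappa^2+4\kappa}{4}=\frac{\kappa(5+\kappa)}4 .
\]
So $f=\langle x,u\rangle-2h/(5+\kappa)$ satisfies $\int|\nabla f|^2d\mu\leqslant5/(5+\kappa)$. Since $h$ is odd in $z$, it is uncorrelated with $\langle x,u\rangle$, and $\Var_\mu f\geqslant1$.

\emph{Upper bound.} It suffices to prove the gradient estimate at $e$ for $t=2$. Write $g_2=g'g''$ with independent factors of law $\mu$, whose horizontal parts are $x'$ and $x''$. Put $\zeta'=\omega(x',u)$ and $\zeta''=\omega(x'',u)$. By \eqref{e.gradP},
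\[
X_uP_2f(e)=\E\big[X_uf(g_2)-(\zeta'+\zeta'')\cdot Zf(g_2)\big].
\]
Conditioning on $g'$ and using \eqref{e.parts}, we get $\E[\zeta'\cdot Zf(g_2)]=\E\langle V_1,\nabla f(g_2)\rangle$ with $V_1=J_{\zeta'}q(g'')$.

Next we condition on $g''$. For $\psi\in\mathcal C$, the value $(X_w\psi)(g'g'')$ is obtained by applying $X_w+\omega(x'',w)\cdot Z$ to $g'\mapsto\psi(g'g'')$. Integrating by parts in $g'$ gives
\[
\E\big[X_w\psi(g_2)\,\big|\,g''\big]=\E\big[\psi(g_2)\,\langle q(g')+J_{q^Z(g')}x'',w\rangle\,\big|\,g''\big].
\]
By \eqref{e.curl}, $\E[\zeta''\cdot Zf(g_2)]=\E\langle V_2+V_3,\nabla f(g_2)\rangle$, where
\[
V_2=J_{\zeta''}q(g'),\qquad V_3=J_{\zeta''}J_{q^Z(g')}x'' .
\]

By independence and Lemma~\ref{l.scores}(b), each $V_k$ has mean zero. Also $\E|\zeta'|^2=\E|\zeta''|^2\leqslant\kappa$, so $\E|V_1|^2$ and $\E|V_2|^2$ are at most $2R\kappa$. Finally,
\begin{align*}
\E|V_3|^2\leqslant4R\sum_{i,b}\E\langle A_ix,J_bx\rangle^2
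&\leqslant4R\sum_{i,b}\big(\tr(J_b^TA_i)^2+2\|J_b^TA_i\|_{\HS}^2\big)\\
&\leqslant4R(2+2\kappa)\sum_i\|A_i\|^2_{\HS}\leqslant16R\kappa(1+\kappa),
\end{align*}
where we used Bessel's inequality and $\sum_bJ_bJ_b^T=S$. Thus $\E|u-V_1-V_2-V_3|^2\leqslant K_2$, and the gradient estimate follows from the Cauchy--Schwarz inequality. The identity $\Var_\mu f=\int_0^1P_s|\nabla P_{1-s}f|^2(e)\,ds$ then gives $\CP\leqslant K_2$.
\end{proof}

\begin{remark}
A Carnot group of higher step projects onto its step-two quotient, and the test function above lifts to it. So the free nilpotent group on $n$ generators, of any step at least two, has $\CLS\geqslant2+\frac25(n-1)$.
\end{remark}

Theorem~\ref{t.Poincare} already gives \eqref{e.G} for functions of bounded entropy.

\begin{lemma}\label{l.low}
For $0\leqslant s<1$,
\[
|v_s|\leqslant\sqrt{K_2I_s}\,\Big(1+\big(10R(H_s+\sqrt{H_s})\big)^{1/2}\Big).
\]
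\end{lemma}

\begin{proof}
By Remark~\ref{r.restart} we may take $s=0$ and $\int\rho\,d\mu=1$. Let $f=\sqrt\rho$, $h=f-1$ and $\xi=\langle u,\hat q\rangle$, where $|u|=1$. Then
\[
\langle u,v_0\rangle=\int\xi\rho\,d\mu=2X_uP_1f(e)+\int\xi h^2d\mu .
\]
Since $\int|\nabla f|^2d\mu=I_0/4$, the first term on the right is at most $\sqrt{K_2I_0}$. Moreover $\|h\|_2^2=2-2\int f\,d\mu\leqslant2\Var_\mu f\leqslant K_2I_0/2$.

The function $\psi=f^2\log f^2-f^2+1$ has integral $H_0$, and pointwise $h^2\leqslant\psi$ and $h^2\log h^2\leqslant4\psi$. Using $r\log(1/r)\leqslant\sqrt r$ with $r=\|h\|_2^2\leqslant H_0$, we obtain $\Ent_\mu h^2\leqslant4H_0+\sqrt{H_0}$. Lemma~\ref{l.scores}(b) now gives $\|\xi h\|_2^2\leqslant20R(H_0+\sqrt{H_0})$. It remains to use $|\int\xi h^2d\mu|\leqslant\|h\|_2\|\xi h\|_2$.
\end{proof}

\section{Logarithmic Sobolev inequalities on $G_\omega$}\label{s.LSI}

\subsection{Independent vertical noise}

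A \emph{logistic} random variable has density and characteristic function
\[
\varphi(t)=\frac1{4\cosh^2(t/2)},\qquad\frac{\pi\theta}{\sinh\pi\theta}=\prod_{k\geqslant1}\Big(1+\frac{\theta^2}{k^2}\Big)^{-1}.
\]

\begin{definition}
Orthonormal pairs $(u_i,w_i)$, $1\leqslant i\leqslant r$, in $\R^n$ form a \emph{commuting family} if the planes $\Pi_i$ which they span are mutually orthogonal and $\omega(\Pi_i,\Pi_j)=0$ for $i\ne j$.
\end{definition}

\begin{proposition}\label{p.noise}
For every commuting family we can write
\[
g_1=g^\flat\cdot\Big(0,\ \frac1{10\pi m}\sum_{i=1}^r\sum_{l=1}^m\ell_{il}\,\omega(u_i,w_i)\Big),
\]
where the $\ell_{il}$ are independent logistic variables, independent of $g^\flat$.
\end{proposition}

\begin{proof}
Cut $[0,1]$ into $N=5m$ equal intervals. Rescale the $j$th piece of $B$ to unit time and expand its derivative as
\[
x_j+\sqrt2\sum_{k\geqslant1}(\xi_{jk}\cos2\pi kt+\eta_{jk}\sin2\pi kt).
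\]
All coefficients are independent standard Gaussian vectors in $\R^n$. We have $B_1=N^{-1/2}\sum_jx_j$. By L\'evy's expansion of the stochastic area \cite{Levy}, the vertical part of $g_1$ is
\[
\frac1{2N}\sum_{j<j'}\omega(x_j,x_{j'})+\frac1{2\pi N}\sum_{k\geqslant1}\frac{\Omega_k}k,\qquad\Omega_k=\sum_{j=1}^N\omega(\xi_{jk}-\sqrt2x_j,\eta_{jk}).
\]

Let $\mathcal G$ be generated by the $x_j$ and by the components of all $\xi_{jk},\eta_{jk}$ orthogonal to $\bigoplus_i\Pi_i$. For each $(i,k)$ let $\mathsf a,\mathsf b,\mathsf c,\mathsf d\in\R^N$ be the vectors whose $j$th coordinates are
\[
\langle\xi_{jk},u_i\rangle,\qquad\langle\eta_{jk},w_i\rangle,\qquad\langle\xi_{jk},w_i\rangle,\qquad\langle\eta_{jk},u_i\rangle .
\]
Since the planes commute, $\Omega_k$ is a $\mathcal G$-measurable vector plus the sum over $i$ of
\[
\big(\langle\mathsf a,\mathsf b\rangle-\langle\mathsf c,\mathsf d\rangle\big)\,\omega(u_i,w_i)+L_1\mathsf a+L_2\mathsf b+L_3\mathsf c+L_4\mathsf d .
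\]
Here $L_1,\dots,L_4:\R^N\to\R^m$ are $\mathcal G$-measurable linear maps depending on $(i,k)$. Their common kernel has dimension at least $N-4m=m$.

For each $(i,k)$ choose a $\mathcal G$-measurable orthonormal basis of $\R^N$ whose first $m$ vectors lie in this kernel. The coordinates of all the vectors $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ in these bases are again independent standard Gaussian variables, independent of $\mathcal G$. For $l\leqslant m$, the $l$th coordinates enter $g_1$ only through the term
\[
\frac{\mathsf a_l\mathsf b_l-\mathsf c_l\mathsf d_l}{2\pi Nk}\,\omega(u_i,w_i).
\]
The numerator has characteristic function $(1+\theta^2)^{-1}$. So $\ell_{il}=\sum_k(\mathsf a_l\mathsf b_l-\mathsf c_l\mathsf d_l)/k$ is logistic, and the remaining terms define $g^\flat$.
\end{proof}

\begin{corollary}\label{c.vertical}
For $0\leqslant s<1$ we have $\|J_{\lambda_s}\|\leqslant10\pi m/(1-s)$.
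\end{corollary}

\begin{proof}
We may take $s=0$. Apply Proposition~\ref{p.noise} to a single orthonormal pair $(u,w)$ and integrate by parts in $\ell_{11}$. Since $|\varphi'|\leqslant\varphi$, we get $|\omega(u,w)\cdot ZP_1\rho|\leqslant10\pi m\,P_1\rho$. That is, $|\langle J_{\lambda_0}u,w\rangle|\leqslant10\pi m$. The norm of a skew-symmetric matrix is attained on an orthonormal pair.
\end{proof}

\subsection{From the Poincar\'e inequality to the logarithmic Sobolev inequality}

The term $J_\lambda v$ in \eqref{e.SDE} may be large, but it only rotates $v$. We remove it by rotating the test direction as well. Given a unit vector $u_0$, let $u_s$ solve $\dot u_s=J_{\lambda_s}u_s$, so that $|u_s|=1$. Put $\gamma_s=\sum_a\langle u_s,J_aY^a_s\rangle$.

\begin{lemma}\label{l.transport}
The process $\langle u_s,v_s\rangle-\int_0^s\gamma_r\,dr$ is a $\Q$-martingale, and $\gamma^2\leqslant\kappa\sum_a|Y^a|^2$. Moreover, for $0<\tau\leqslant1$,
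\begin{equation}\label{e.high}
\EQ\int_0^{1-\tau}|\gamma_s|\,ds\leqslant C\sqrt{m^3/\tau}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{e.SDE} and \eqref{e.algebra}. The matrix $M=\sum_a(J_au)(Y^a)^T$ has rank at most $m$ and trace $-\gamma$, so $\gamma^2\leqslant m\|M\|_{\HS}^2$. By \eqref{e.SDE},
\[
d(J_\lambda u)=M\,dW+J_\lambda(J_\lambda u)\,ds .
\]
The drift is orthogonal to $J_\lambda u$. Hence Corollary~\ref{c.vertical} gives
\[
\EQ\int_0^{1-\tau}\|M\|_{\HS}^2\,ds\leqslant\EQ|J_{\lambda_{1-\tau}}u_{1-\tau}|^2\leqslant Cm^2/\tau^2 .
\]
By the Cauchy--Schwarz inequality, the interval $[1-2\tau,1-\tau]\cap[0,1]$ contributes at most $C\sqrt{m^3/\tau}$ to the left side of \eqref{e.high}. Now sum this bound over $\tau,2\tau,4\tau,\dots$.
\end{proof}

\begin{theorem}\label{t.LSI}
On every step-two Carnot group the estimate \eqref{e.G} holds with
\[
K=C\big(1+m^3\kappa(1+\kappa)\big).
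\]
If $\kappa\log(2m)\leqslant c$, it holds with $K=1+C\kappa\log(2m/\kappa)$. Consequently \eqref{e.large} and \eqref{e.small} hold.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to an almost extremal situation.} Fix $\rho\in\mathcal C_+$ and $\varepsilon>0$, and let
\[
K=\sup_{0<t\leqslant1,\ g\in G_\omega}\ \frac{|\nabla\log P_t\rho|^2}{\varepsilon+P_t(|\nabla\rho|^2/\rho)/P_t\rho}(g).
\]
This number is finite by \eqref{e.gradP}. It suffices to prove the stated bounds for it, since we can then let $\varepsilon\to0$ and dilate. We may assume $K\geqslant1$.

Let $\kappa_0=\min(\kappa,1/4)$, and choose $(t,g)$ where the quotient is at least $(1-\kappa_0)K$. Replace $\rho$ by $h\mapsto\rho(g\,\delta_{\sqrt t}h)$, and put $\tilde I_s=I_s+t\varepsilon$ and $A=K\tilde I_0$. Then $\tilde I$ is a continuous positive $\Q$-martingale, and
\begin{equation}\label{e.boot}
|v_0|\geqslant(1-\kappa_0)\sqrt A,\qquad|v_s|^2\leqslant K\tilde I_s,\qquad H_s\leqslant\tfrac12K\tilde I_s(1-s).
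\end{equation}
The third inequality follows from the second. We use Lemma~\ref{l.transport} with $u_0=v_0/|v_0|$.

\emph{Step 2. The general bound.} Let $\sigma=\inf\{s:\tilde I_s\geqslant16\tilde I_0\}\wedge1$. By Doob's inequality $\Q(\sigma<1)\leqslant1/16$. For $s\leqslant\sigma$ we have $H_s\leqslant8A(1-s)$. Let $\tau_*$ be the largest number $2^{-j}$, $j\geqslant0$, with $A\tau_*\leqslant1$, and let $s_*=1-\tau_*$. Optional stopping gives
\begin{equation}\label{e.stop}
\tfrac34\sqrt A\leqslant\EQ|v_{\sigma\wedge s_*}|+\EQ\int_0^{\sigma\wedge s_*}|\gamma_s|\,ds .
\end{equation}
On $\{\sigma<s_*\}$ we have $|v_\sigma|\leqslant4\sqrt A$. On the complement $H_{s_*}\leqslant8$, and Lemma~\ref{l.low} applies. Therefore
\[
\EQ|v_{\sigma\wedge s_*}|\leqslant\tfrac14\sqrt A+C(K_2R\tilde I_0)^{1/2}.
\]

Now let $\tau=2^{-j}\in[\tau_*,1/2]$. Then $A\tau>1/2$. At time $s=\sigma\wedge(1-\tau)$, Lemma~\ref{l.scores}(c) and Remark~\ref{r.restart} give
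\[
|\lambda_s|^2\leqslant\frac{8RI_s(1+H_s)}{1-s}\leqslant128R\tilde I_0\Big(\frac1\tau+8A\Big)\leqslant CRA\tilde I_0 .
\]
By It\^o's isometry, $\EQ\int_0^{\sigma\wedge(1-\tau)}\sum_a|Y^a|^2dr\leqslant CRA\tilde I_0$. The two bounds on $\gamma$ in Lemma~\ref{l.transport} thus yield
\[
\EQ\int_{1-2\tau}^{1-\tau}|\gamma_r|\mathbf 1_{\{r<\sigma\}}\,dr\leqslant C\min\Big\{\sqrt{m^3/\tau},\ \sqrt{\kappa RA\tilde I_0\,\tau}\Big\}.
\]
The sum of the right side over all dyadic $\tau$ is at most $C(m^3\kappa RA\tilde I_0)^{1/4}$. Substituting in \eqref{e.stop} and dividing by $\tilde I_0^{1/2}$, we obtain
\[
\tfrac12\sqrt K\leqslant C\sqrt{K_2R}+C(m^3\kappa RK)^{1/4}.
\]
Since $K$ is finite, $K\leqslant C(K_2R+m^3\kappa R)$. Finally $K_2R\leqslant C(1+\kappa^4)\leqslant C(1+m^2\kappa^2)$, which proves the first claim.

\emph{Step 3. Small $\kappa$.} Suppose $\kappa\leqslant1/4$. Put $L=\log(2m/\kappa)$ and $\phi(s)=\EQ\langle u_s,v_s\rangle$, and let
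\[
\tau_1=\min\Big\{1,\frac{m^3}{\kappa^2A}\Big\},\qquad\tau_2=\min\Big\{1,\frac{\kappa^4}A\Big\},\qquad s_i=1-\tau_i .
\]
Either $s_1=0$ or the right side of \eqref{e.high} at $\tau=\tau_1$ equals $C\kappa\sqrt A$. In both cases \eqref{e.boot} gives
\begin{equation}\label{e.s1}
\phi(s_1)\geqslant(1-C\kappa)\sqrt A,\qquad\text{and hence}\qquad\Phi(s_1)\geqslant(1-C\kappa)A .
\end{equation}
Since $\Phi\leqslant A$ everywhere, $\Phi$ has little room to grow after $s_1$. We use this to bound $\Psi'$.

On $[s_1,s_2]$ let $\nu(s)=\frac12(s_2-s+\kappa\tau_2)$. As $\tau_1/\tau_2\leqslant m^3\kappa^{-6}$, we have $\int_{s_1}^{s_2}ds/\nu\leqslant CL$. By \eqref{e.ODE},
\[
(\Phi+\nu\Psi)'\geqslant\nu\Psi'-2\sqrt{\kappa A\Psi'}\geqslant\tfrac12\nu\Psi'-2\kappa A/\nu .
\]
By \eqref{e.boot}, $\EQ H_{s_2}\leqslant A\tau_2/2$. Lemma~\ref{l.scores}(a) then gives $\Psi(s_2)\leqslant4RA/\tau_2$, so $\nu(s_2)\Psi(s_2)\leqslant C\kappa A$. Integrating and using \eqref{e.s1}, we find $\int_{s_1}^{s_2}\nu\Psi'\,ds\leqslant C\kappa LA$. Therefore
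\[
|\phi(s_2)-\phi(s_1)|\leqslant\int_{s_1}^{s_2}\sqrt{\kappa\Psi'}\,ds\leqslant\Big(\kappa\int_{s_1}^{s_2}\frac{ds}\nu\int_{s_1}^{s_2}\nu\Psi'\,ds\Big)^{1/2}\leqslant C\kappa L\sqrt A .
\]
Finally $\EQ H_{s_2}\leqslant\kappa^4$ and $K_2\leqslant1+C\kappa$. So Lemma~\ref{l.low} and the Cauchy--Schwarz inequality give $\phi(s_2)\leqslant(1+C\kappa)\tilde I_0^{1/2}$. Altogether,
\[
(1-C\kappa L)\sqrt K\leqslant1+C\kappa .
\]
If $\kappa\log(2m)\leqslant c$ with $c$ small enough, then $\kappa\leqslant1/4$ and $C\kappa L\leqslant1/2$. The second claim follows.
\end{proof}

\begin{corollary}\label{c.Htype}
On every $H$-type group,
\[
2+\frac{4m}{5n}\leqslant\CLS\leqslant2+C\,\frac{m\log n}n\leqslant2+C\,\frac{(\log n)^2}n .
\]
\end{corollary}

\begin{proof}
With our normalization, the $H$-type condition reads $J_\zeta^2=-\frac2n|\zeta|^2\Id$. So $\kappa=2m/n$. The Radon--Hurwitz theorem gives $m\leqslant2\log_2n+1$; see \cite{Kaplan}. Hence \eqref{e.small} applies when $n$ exceeds a universal constant, and \eqref{e.large} covers the remaining $n$. The lower bound is in Theorem~\ref{t.Poincare}.
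\end{proof}

\section{The second approach: a complex vertical translation}\label{s.second}

It remains to remove the factor $\log(1/\kappa)$ from \eqref{e.small}. On the three-dimensional Heisenberg group, the gradient commutes with $P_t$ up to a translation of $z$ by an imaginary amount \cite{BBBC}. The difficulty there is that the translated kernel has a pole. We use the matrix form of this identity and let the logistic noise absorb the translation, which is possible when $\kappa$ is small.

\begin{proposition}\label{p.shift}
Suppose that $g_1$ has the law of $g^\flat\cdot(0,\sum_{i=1}^M\ell_iy_i)$, where $y_i\in\R^m$ and the $\ell_i$ are independent logistic variables, independent of $g^\flat$. Suppose that $c_i\in\R^m$ satisfy $\sum_ic_iy_i^T=\Id$ and $\beta_i:=\|J_{c_i}\|<\pi$. Then for all $f\in\mathcal C$ and $t>0$,
\[
|\nabla P_tf|\leqslant\prod_{i=1}^M\cos^{-2}(\beta_i/2)\;P_t|\nabla f| .
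\]
\end{proposition}

\begin{proof}
It is enough to work at $e$ with $t=1$. Subtract a constant from $f$ and convolve in $z$ with an approximate identity. We may then assume that $f$ is a Schwartz function whose Fourier transform in $z$ has compact support.

Let $J_Z=\sum_aJ_aZ_a$, acting on $\R^n$-valued functions. The commutation relations give $\frac12(\Delta\nabla-\nabla\Delta)=J_Z\nabla$. So $\psi(s)=P_s\nabla P_{1-s}f$ solves $\psi'=J_Z\psi$. By Bernstein's inequality, the vertical derivatives of $\psi(s)$ and of $\nabla f$ grow at most exponentially with their order. Taylor's formula therefore gives
\begin{equation}\label{e.shift}
\nabla P_1f(e)=\E\sum_{k\geqslant0}\frac1{k!}\big((-J_Z)^k\nabla f\big)(g_1).
\end{equation}

A logistic variable is a Gaussian scale mixture \cite{AM}. Indeed, its characteristic function shows that it is centered Gaussian given the variance $\sum_k2\mathcal E_k/k^2$, where the $\mathcal E_k$ are independent standard exponential variables. Let $s_i$ be such a variance for $\ell_i$. Condition on $g^\flat$ and on the $s_i$, and let $\mathsf g(t)$, $t\in\R^M$, be the resulting Gaussian density of $(\ell_i)$.

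On functions of $g^\flat\cdot(0,\sum_it_iy_i)$, the operator $J_Z$ acts as $\mathcal D=\sum_iJ_{c_i}\partial/\partial t_i$. Let $\eta_i$ be independent centered Gaussian variables with variances $1/s_i$. The integral formula for Hermite polynomials gives
\[
\mathcal D^k\mathsf g=\mathsf g\;\E_\eta(\Theta+\Xi)^k,\qquad\Theta=-\sum_i\frac{t_i}{s_i}J_{c_i},\qquad\Xi=\sqrt{-1}\,\sum_i\eta_iJ_{c_i}.
\]
We integrate by parts in $t$ and sum over $k$; for fixed $s_i$ the series converges absolutely. The conditional expectation of the series in \eqref{e.shift} becomes that of $(\E_\eta e^{\Theta+\Xi})\nabla f(g_1)$.

Expand $e^{\Theta+\Xi}$ in a Dyson series in powers of $\Xi$. The matrices $e^{r\Theta}$ are orthogonal, and all mixed moments of the $\eta_i$ are nonnegative. Hence
\[
\|\E_\eta e^{\Theta+\Xi}\|\leqslant\sum_k\frac1{k!}\,\E_\eta\Big(\sum_i\beta_i\eta_i\Big)^k=\prod_ie^{\beta_i^2/2s_i}.
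\]
It remains to average over the $s_i$ given $g^\flat$ and the $\ell_i$. As functions of $s$, $e^{-t^2/2s}$ is nondecreasing and $e^{\beta^2/2s}$ is nonincreasing. Chebyshev's association inequality, for the law of $s$ weighted by $s^{-1/2}$, gives
\[
\E\big[e^{\beta^2/2s}\,\big|\,\ell=t\big]=\frac{\E[s^{-1/2}e^{-t^2/2s}e^{\beta^2/2s}]}{\E[s^{-1/2}e^{-t^2/2s}]}\leqslant\frac{\E[s^{-1/2}e^{\beta^2/2s}]}{\E[s^{-1/2}]}=\frac{\varphi(\sqrt{-1}\,\beta)}{\varphi(0)} .
\]
The last equality follows by comparing Taylor coefficients in $\varphi(t)=\E[(2\pi s)^{-1/2}e^{-t^2/2s}]$, since $\varphi$ is holomorphic for $|t|<\pi$. The last quotient equals $\cos^{-2}(\beta/2)$.
\end{proof}

\begin{theorem}\label{t.main}
On every step-two Carnot group,
\[
2+\tfrac25\kappa\leqslant\CLS\leqslant2+Cm^4\log(2m)\,\kappa .
\]
If $m^4\log(2m)\,\kappa\leqslant c$, then moreover
\begin{equation}\label{e.L1}
|\nabla P_tf|\leqslant\big(1+Cm^4\log(2m)\,\kappa\big)P_t|\nabla f|,\qquad f\in\mathcal C .
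\end{equation}
\end{theorem}

\begin{proof}
The lower bound is in Theorem~\ref{t.Poincare}. Let $\theta=m^4\log(2m)\,\kappa$. If $\theta>c$, the upper bound follows from \eqref{e.large} and $\kappa\leqslant m$.

Suppose $\theta\leqslant c$, and apply Proposition~\ref{p.noise} to the commuting family given by Lemma~\ref{l.planes}. The hypothesis of Proposition~\ref{p.shift} on $g_1$ then holds with the vectors $\omega(u_i,w_i)/(10\pi m)$, each repeated $m$ times. Call them $y_1,\dots,y_M$. We have
\[
\Sigma:=\sum_iy_iy_i^T\geqslant\frac{c'}{m^3\log(2m)}\Id
\]
with a universal $c'>0$. Take $c_i=\Sigma^{-1}y_i$. By \eqref{e.algebra},
\[
\sum_i\beta_i^2\leqslant\kappa\sum_i|c_i|^2=\kappa\tr\Sigma^{-1}\leqslant\theta/c',
\]
which is at most $1$ if $c$ is small. Since $\cos^{-2}(\beta/2)\leqslant e^{\beta^2/3}$ for $\beta\leqslant1$, we obtain \eqref{e.L1}. By the Cauchy--Schwarz inequality, \eqref{e.L1} implies \eqref{e.G} with $K=(1+C\theta)^2$.
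\end{proof}

For the groups studied in \cite{GL} the argument also gives explicit constants.

\begin{corollary}\label{c.Heis}
Let $\mathbb H^d_\omega$ be the Heisenberg group with parameters $0<\alpha_1\leqslant\dots\leqslant\alpha_d$, normalized by $\sum_i\alpha_i^2=1$. Then $\frac25\alpha_d^2\leqslant\CLS-2\leqslant C\alpha_d^2$. If $\alpha_d^2<1/2$, then
\[
\CLS\leqslant2\prod_{i=1}^d\cos^{-4}(\pi\alpha_i\alpha_d)=2+4\pi^2\alpha_d^2+O(\alpha_d^4).
\]
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{t.main} with $m=1$. Let $B_1=(x_1,\dots,x_d)$ with $x_i\in\R^2$. By L\'evy's formula \cite{Levy}, the conditional characteristic function of the vertical part of $g_1$ is
\[
\theta\longmapsto\prod_i\frac{r_i}{\sinh r_i}\,\exp\Big(-|x_i|^2\sum_{k\geqslant1}\frac{r_i^2}{r_i^2+\pi^2k^2}\Big),\qquad r_i=\frac{\alpha_i\theta}2 .
\]
Each exponential factor is the characteristic function of a convergent sum of independent compound Poisson variables. The other factors do not depend on $B_1$. So Proposition~\ref{p.shift} applies with $y_i=\alpha_i/2\pi$, $c_i=2\pi\alpha_i$ and $\beta_i=2\pi\alpha_i\alpha_d$.
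\end{proof}

\section{Logarithmic Sobolev inequalities on infinite-dimensional Heisenberg-like groups}\label{s.infinite}

Since our bounds do not involve $n$, they pass to the groups of \cite{DG}. The case $m=1$ was treated in \cite{GL}, and we use the same approximation.

Let $(E,\mathcal H)$ be a real abstract Wiener space. Let $\omega:E\times E\to\R^m$ be a continuous skew-symmetric bilinear map whose values span $\R^m$. The group $G=E\times\R^m$ has the product of Definition~\ref{d.group}. The formula $\langle J_ax,h\rangle_{\mathcal H}=\omega_a(x,h)$ defines bounded operators $J_a:E\to\mathcal H$. Their restrictions to $\mathcal H$ are Hilbert--Schmidt \cite[Proposition 3.14]{DG}. We normalize them and define $\kappa$ as before. The process $g_t$ and its law $\mu_t$ are defined using Brownian motion in $E$.

Call a finite-rank orthogonal projection of $\mathcal H$ \emph{admissible} if it extends continuously to $E$. For such a projection $P$, let $g_t^P$ be the Brownian motion on the subgroup $G_P=P\mathcal H\times\R^m$ driven by $PB$. We use the following result \cite[Proposition 5.4]{BGM}: if admissible projections $P_k$ increase to the identity, then $g_t^{P_k}\to g_t$ in $L^r$ for every $r<\infty$.

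A \emph{cylinder function} will mean $f(x,z)=F(Px,z)$, where $P$ is admissible, $F$ is smooth, and $F$ and its first derivatives grow polynomially. Its horizontal gradient is $\nabla f=\partial_xf+\frac12J_{Zf}\,x\in\mathcal H$.

\begin{theorem}
For every cylinder function $f$ and every $t>0$,
\[
\Ent_{\mu_t}f^2\leqslant\min\big\{2+Cm^4\log(2m)\,\kappa,\ Cm^5\big\}\;t\int_G|\nabla f|_{\mathcal H}^2\,d\mu_t .
\]
\end{theorem}

\begin{proof}
Choose admissible $P_k\geqslant P$ increasing to the identity. Then $P_kJ_aP_k\to J_a$ in the Hilbert--Schmidt norm. So for large $k$ these operators are linearly independent, and $G_{P_k}$ is a step-two Carnot group with second layer $\R^m$. Their Gram matrices converge to $2\Id$, and hence the invariants $\kappa_k$ of these groups converge to $\kappa$.

The horizontal gradient of $f|_{G_{P_k}}$ is $P_k\nabla f$. Theorems~\ref{t.LSI} and~\ref{t.main} therefore give the stated inequality with $\kappa_k$ in place of $\kappa$ and the law of $g_t^{P_k}$ in place of $\mu_t$. The functions $f^2$, $f^2\log f^2$ and $|\nabla f|_{\mathcal H}^2$ are continuous on $G$ and grow polynomially. So we may let $k\to\infty$.
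\end{proof}

\appendix

\section{Commuting planes}

We select the planes greedily and use a determinant as a potential, a standard device in optimal design.

\begin{lemma}\label{l.planes}
There is a universal $c_0>0$ with the following property. Let $\varepsilon=c_0/(m^2\log(2m))$. If $\kappa\leqslant\varepsilon$, then some commuting family satisfies
\[
\sum_i\omega(u_i,w_i)\,\omega(u_i,w_i)^T\geqslant\varepsilon\Id .
\]
\end{lemma}

\begin{proof}
Start with $V_0=\R^n$ and $\Sigma_0=\varepsilon\Id$. As long as $\dim V_j\geqslant2$, choose an orthonormal pair $u_j,w_j\in V_j$ that maximizes $r_j=\langle\Sigma_j^{-1}y_j,y_j\rangle$, where $y_j=\omega(u_j,w_j)$. Then put
\[
\Sigma_{j+1}=\Sigma_j+y_jy_j^T,\qquad V_{j+1}=V_j\cap\{u_j,w_j,J_au_j,J_aw_j:1\leqslant a\leqslant m\}^\perp .
\]
The chosen pairs form a commuting family, and $V_j$ has codimension at most $4mj$. Let $\Sigma_*$ be the last matrix, and let $\zeta\in\R^m$ be a unit vector.

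We have $\sum_j(\zeta\cdot y_j)^2\leqslant\frac12\|J_\zeta\|_{\HS}^2=1$, so $\Sigma_*\leqslant(1+\varepsilon)\Id$. Also $r_j\leqslant\kappa/\varepsilon\leqslant1$ and $\det\Sigma_{j+1}=(1+r_j)\det\Sigma_j$. Therefore
\[
\sum_jr_j\leqslant2\sum_j\log(1+r_j)\leqslant2m\log(1+1/\varepsilon).
\]

Let $s_1\geqslant s_2\geqslant\cdots$ be the singular values of $J_\zeta$, followed by zeros. The compression of $J_\zeta$ to $V_j$ differs from $J_\zeta$ by a matrix of rank at most $8mj$. So its norm is at least $s_{8mj+1}$. In particular $s_{8mj+1}=0$ when the construction stops. At each earlier step, some orthonormal pair in $V_j$ has $\zeta\cdot\omega(u,w)\geqslant s_{8mj+1}$. The Cauchy--Schwarz inequality and $\Sigma_j\leqslant\Sigma_*$ then give $r_j\geqslant s_{8mj+1}^2/\langle\Sigma_*\zeta,\zeta\rangle$. Since
\[
\sum_{j\geqslant0}s_{8mj+1}^2\geqslant\frac1{8m}\sum_ks_k^2=\frac1{4m},
\]
we conclude that $\langle\Sigma_*\zeta,\zeta\rangle\geqslant\big(8m^2\log(1+1/\varepsilon)\big)^{-1}$. This is at least $2\varepsilon$ if $c_0$ is small enough, and then $\Sigma_*-\Sigma_0\geqslant\varepsilon\Id$.
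\end{proof}

\end{document}
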